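\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{Testing and learning $k$-monotone distributions on the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A distribution on $\{0,1\}^n$ is $k$-monotone if its mass function
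  has at most $k$ monotone runs along every chain. For $k\ge2$, we show
  that uniformity testing in this class takes
  $2^{n/2}n^{-\Theta(\eps\sqrt n/k)}$ samples when $\eps\sqrt n/k$ is
  large, we find its exact order when $\eps\sqrt n/k$ is small, and we
  find the exact minimax rates of identity testing and estimation. We
  also show that, for fixed $k$, testing membership in the class takes
  $2^{\Theta(n)}$ subcube conditional queries.
\end{abstract}

\noindent\emph{Keywords:} distribution testing, density estimation,
minimax theory, Boolean cube, $k$-monotone distribution, subcube
conditioning.

\tableofcontents

\section{Introduction}

\emph{Distribution testing} is the problem of deciding from a sample
whether an unknown distribution has a given property, or is $\eps$-far
in total variation from every distribution that has it. In
\emph{identity testing} the property is equality to a known reference
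distribution, and in \emph{uniformity testing} this reference is
uniform. On an unstructured set of $N$ points, both problems require on
the order of $\sqrt N/\eps^2$ observations~\cite{paninski,vv}, while
\emph{estimating} the distribution requires on the order of
$N/\eps^2$. On the cube $\{0,1\}^n$ these numbers are exponential in
$n$. One therefore either assumes a shape constraint, or allows stronger
access to the distribution, such as \emph{subcube
conditioning}~\cite{crs,bc}, where each observation is drawn
conditionally on a subcube of our choice.

The best understood shape constraint on the cube is monotonicity.
Rubinfeld and Servedio~\cite{rs} showed that the uniformity of a
monotone distribution can be tested with a number of samples nearly
linear in $n$; see also Adamaszek, Czumaj, and Sohler~\cite{acs}.
Chakrabarty, Chen, Ristic, Seshadhri, and Waingarten~\cite{ccrsw} showed
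that monotonicity itself can be tested with $\widetilde\Theta(n/\eps^2)$
subcube queries. For estimation, and for testing monotonicity from
ordinary samples, see Rubinfeld and Vasilyan~\cite{rv} and Aliakbarpour
et al.~\cite{agpry}. Recently, Lee, Nadimpalli, Qiao, and
Rubinfeld~\cite{lnqr} studied the same two testing problems for unate
distributions, and solved both at cost $\widetilde O(n^{3/2}/\eps^2)$.
They closed by proposing, as an open direction, the testing of
\emph{$k$-monotone distributions}, whose mass functions may change
direction a bounded number of times along each increasing path.

Two relatives of this class have a large literature. On a line, one
obtains the $k$-modal distributions, for which learning and testing cost
only a power of the logarithm of the support size when $k$ and $\eps$
are fixed; see Birg\'e~\cite{birge} and Daskalakis et
al.~\cite{dds,ddsvv}. On the cube, $k$-monotone Boolean functions go
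back to Markov~\cite{markov}, and their learning and testing were studied
by Blais et al.~\cite{bcost}, Canonne et al.~\cite{cggkw}, and
Black~\cite{black}. For $k$-monotone distributions on the cube, we know
of no earlier upper bounds beyond those that hold for all distributions,
and of no superpolynomial lower bound for either of the two testing
problems of~\cite{lnqr}.

In this work, we treat both of those problems, and also identity testing
and estimation. As soon as a single change of direction is allowed, both
polynomial bounds become exponential. The shape constraint is still of
use, however. At fixed $k$ and $\eps$, it saves a factor of order
$\sqrt n$ in estimation, a factor of order $n^{1/4}$ in identity
testing, and a factor $n^{\Theta(\sqrt n)}$ in uniformity testing. Thus
the uniform distribution is far from being the hardest reference in this
class, in contrast to the unstructured case~\cite{goldreich}. Our upper
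bounds come from smoothing the data by a short random walk. Our main
lower bounds come from hiding probability mass on sparse random
antichains.

\section{Preliminaries and summary}

Let $Q=\{0,1\}^n$ with its coordinatewise order, let $N=2^n$, and let
$u$ be the uniform distribution on $Q$. We identify a distribution with
its mass function, and write $\TV(p,q)=\|p-q\|_1/2$, where
$\|h\|_1=\sum_x|h(x)|$. The number of ones in $x$ is $|x|$, and
\emph{layer} $j$ is the set $\{x\colon|x|=j\}$. An \emph{up-set} is a
set which contains every point above any of its members.

A sequence $a_0,\dots,a_n$ \emph{has at most $k$ runs} if there are
indices $0=i_0\le\dots\le i_k=n$ such that it is non-increasing or
non-decreasing on each interval $[i_{j-1},i_j]$. Let $\sM_k$ be the
class of distributions $p$ on $Q$ such that $p(x_0),\dots,p(x_n)$ has at
most $k$ runs for every maximal chain $x_0<\dots<x_n$. We call these
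distributions \emph{$k$-monotone}. They change direction at most $k-1$
times, so $k=2$ is the first case in which a change is allowed. Counting
changes of direction instead of runs, as in~\cite{lnqr}, shifts $k$ by
one and affects only the constants below. Throughout, we write
\[
  \kappa=\min\{1,k/\sqrt n\}.
\]

For $q\in\sM_k$, an \emph{$\eps$-test of $q$} is a possibly randomized
rule which receives independent samples from an unknown $p\in\sM_k$,
accepts with probability at least $2/3$ if $p=q$, and rejects with
probability at least $2/3$ if $\TV(p,q)\ge\eps$. Let $\sU(n,k,\eps)$ be
the least sample size of an $\eps$-test of $u$. Let $\sI(n,k,\eps)$ be
the least sample size with which every $q\in\sM_k$ has an $\eps$-test.
The \emph{minimax risk} of estimation from $m$ samples is
\[
  \sR_m(\sM_k)=\inf_{\hat p}\sup_{p\in\sM_k}\E\{\TV(\hat p,p)\}.
\]

In the following four theorems, $C\ge24$ and $\eps_0>0$ are universal
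constants, $n$ is larger than a universal constant, and $k\ge2$ and
$0<\eps\le\eps_0$ are arbitrary.

\begin{thm}\label{thm:unif}
  The sample complexity of uniformity testing satisfies
  \[
    \frac1C\,\frac{\kappa\,2^{n/2}}{\eps^2}\,n^{-\floor{C\eps/\kappa}}
    \le\sU(n,k,\eps)\le
    C\,\frac{\kappa\,2^{n/2}}{\eps^2}\,n^{-\floor{\eps/(24\kappa)}}.
  \]
\end{thm}

When $\eps<\kappa/C$, both exponents vanish, and the exact order is
$\kappa2^{n/2}/\eps^2$. When $\eps/\kappa$ exceeds a large constant,
which is the case for fixed $k$ and $\eps$ and large $n$, the theorem
reads
\[
  \sU(n,k,\eps)=2^{n/2}\,n^{-\Theta(\eps\sqrt n/k)}.
\]

\begin{thm}\label{thm:id}
  The sample complexity of identity testing satisfies
  \[
    \frac1C\le
    \frac{\sI(n,k,\eps)}{2^{n/2}\,\eps^{-2}\min\{1,\sqrt{\kappa/\eps}\}}
    \le C.
  \]
\end{thm}

\begin{thm}\label{thm:est}
  For every $m\ge1$,
  \[
    \frac1C\le
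    \frac{\sR_m(\sM_k)}{\min\{1,\,(\kappa2^n/m)^{1/3},\,(2^n/m)^{1/2}\}}
    \le C.
  \]
\end{thm}

A \emph{subcube query} fixes the values of some coordinates, possibly
none, and returns an independent sample from $p$ conditioned on these
values. Queries may be chosen adaptively.

\begin{thm}\label{thm:cond}
  Suppose that an algorithm accepts every $p\in\sM_2$ with probability
  at least $2/3$, and rejects with probability at least $2/3$ every $p$
  at distance at least $1/48$ from $\sM_k$. Then it makes at least
  \[
    \bigl\lfloor n^{-3}\,2^{n/(2000k^2)}\bigr\rfloor
  \]
  subcube queries in the worst case.
\end{thm}

Since $O(2^n)$ ordinary samples estimate any distribution to constant
accuracy, testing $k$-monotonicity at distance $1/48$ has subcube query
complexity $2^{\Theta(n)}$ for every fixed $k\ge2$.

We use two standard facts on binomial coefficients. Every layer has at
most $N/\sqrt n$ points. There is also a universal $c_0\in(0,1)$ such
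that, for large $n$,
\begin{equation}\label{eq:layers}
  \binom nj\ge\frac{c_0N}{\sqrt n}
  \qquad\text{whenever }|j-n/2|\le3\sqrt n.
\end{equation}
The constants implied by $O(\cdot)$ are universal, and $o(1)$ is uniform
in all parameters as $n\to\infty$.

For a stochastic matrix $P$, write $fP(z)=\sum_xf(x)P(x,z)$, so that
$\|fP\|_1\le\|f\|_1$. Let $W$ be the transition matrix on $Q$ which
flips one uniformly chosen coordinate. The shape constraint enters our
upper bounds only through the next two lemmas. The first is a
real-valued form of the influence bound of Blais et al.~\cite{bcost}.
The second uses the decomposition into monotone pieces
from~\cite{markov,bcost}.

\begin{lem}\label{lem:smooth}
  Let $p\in\sM_k$, let $\phi$ be a non-decreasing function with values
  in an interval of length $t$, and let $g=\phi\circ p$. Then
  $\|g-gW\|_1\le2\kappa Nt$.
\end{lem}
\begin{proof}
  We have $\|g-gW\|_1\le(2/n)\sum|g(x)-g(y)|$, where the sum is over the
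  $nN/2$ edges of the cube. This is at most $Nt$. Next, let
  $X_0<\dots<X_n$ be a uniformly random maximal chain. The pair
  $(X_j,X_{j+1})$ is uniform on the $n\binom{n-1}j\le\sqrt n\,N$ edges
  between layers $j$ and $j+1$. The total variation of $g$ along a chain
  is at most $kt$. Hence the sum over all edges is at most
  \[
    \sqrt n\,N\;\E\Big\{\sum_j|g(X_{j+1})-g(X_j)|\Big\}\le\sqrt n\,Nkt.
    \qedhere
  \]
\end{proof}

\begin{lem}\label{lem:upset}
  If $p\in\sM_k$ and $\TV(p,u)\ge\eps$, then some up-set $U$ has
  $|p(U)-u(U)|\ge\eps/k$.
\end{lem}
\begin{proof}
  Let $A=\{x\colon p(x)>1/N\}$, so that $p(A)-u(A)\ge\eps$. The
  indicator $\one_A$ changes at most once in each run. Let $a(x)$ be the
  largest number of changes of $\one_A$ along a saturated chain from the
  origin to $x$. Then $a$ is non-decreasing and $a\le k$. The parity of
  $a(x)$ is determined by the values of $\one_A$ at the origin and at
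  $x$, so $\{a\text{ is odd}\}$ is either $A$ or its complement. Finally,
  \[
    \one\{a\text{ is odd}\}=\sum_{i=1}^k(-1)^{i-1}\one\{a\ge i\},
  \]
  and each of the sets $\{a\ge i\}$ is an up-set.
\end{proof}

\section{Uniformity and identity testing}

In this section, we prove the upper bounds of Theorems~\ref{thm:unif}
and~\ref{thm:id}. The matching lower bounds are in
Appendices~\ref{app:unif} and~\ref{app:saw}.

\subsection{A smoothed collision test}

All of our tests are instances of one statistic. It is a weighted
collision count of the kind used in~\cite{adk,dk}, except that each
observation is first spread out by a stochastic matrix.

Let $P$ be a stochastic matrix from $Q$ to a finite set $\sZ$, with all
entries at most $1/D$. Let $q$ be a known distribution on $Q$, and let
$0<\tau\le1/D$. Define
\[
  \Delta(p)=\sum_{z\in\sZ}\frac{(pP(z)-qP(z))^2}{qP(z)+\tau}.
\]
By the Cauchy--Schwarz inequality, for every $S\subseteq\sZ$,
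\begin{equation}\label{eq:cs}
  \Delta(p)\ge\frac{\bigl(\sum_{z\in S}|pP(z)-qP(z)|\bigr)^2}{1+\tau|S|}.
\end{equation}

\begin{prop}\label{prop:collision}
  For $0<\gamma\le1$, there is a test with
  $O\bigl(1/(\gamma\sqrt{D\tau})\bigr)$ samples which accepts with
  probability at least $5/6$ if $p=q$, and rejects with probability at
  least $5/6$ if $\Delta(p)\ge\gamma$.
\end{prop}
\begin{proof}
  Write $w=qP+\tau$ and $\Delta=\Delta(p)$. For $x\in Q$, let
  $\psi(x)\in\mathbb R^{\sZ}$ have coordinates
  $(P(x,z)-qP(z))/\sqrt{w(z)}$. Let $\theta$ and $\Sigma$ be the mean
  and covariance matrix of $\psi(X)$ for $X\sim p$, so that
  $\|\theta\|_2^2=\Delta$. Take two independent samples, each of size
  $m=\ceil{100/(\gamma\sqrt{D\tau})}$, and let $T$ be the inner product
  of the two sample means of $\psi$. Then
  \[
    \E T=\Delta,\qquad
    \Var T=\frac{2\theta^{\top}\Sigma\theta}m+\frac{\tr(\Sigma^2)}{m^2}.
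  \]

  Let $R$ be the diagonal matrix with $R_{zz}=pP(z)/w(z)$. By Jensen's
  inequality, for every vector $v$,
  \[
    v^\top\Sigma v
    \le\E\Big\{\Big(\sum_zP(X,z)\frac{v_z}{\sqrt{w(z)}}\Big)^2\Big\}
    \le\E\Big\{\sum_zP(X,z)\frac{v_z^2}{w(z)}\Big\}=v^\top Rv.
  \]
  Also $\Sigma_{zz}\le\E\{P(X,z)^2\}/w(z)\le R_{zz}/D$. Therefore,
  \[
    \tr(\Sigma^2)\le\tr(\Sigma R)\le\frac1D\sum_zR_{zz}^2
    \le\frac2D\sum_z\frac{qP(z)^2+(pP(z)-qP(z))^2}{w(z)^2}
    \le\frac{2(1+\Delta)}{D\tau}.
  \]
  Call the last quantity $\sigma^2$, and put $M=\max\{\gamma,\Delta\}$.
  Then $\theta^\top\Sigma\theta\le\sigma\Delta$, and
  $\sigma/m\le\gamma\sqrt{2(1+\Delta)}/100\le M/50$. It follows that
  \[
    \Var T\le\frac{M^2}{25}+\frac{M^2}{2500}\le\frac{M^2}{24}.
  \]
  Reject if $T>\gamma/2$. In both cases an error requires
  $|T-\E T|\ge M/2$, which has probability at most $1/6$ by Chebyshev's
  inequality.
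\end{proof}

Below, we run two such tests and reject if either one rejects. The
combined test accepts $q$ with probability at least $2/3$.

\subsection{Collisions between shadows}

Moving an observation upward cannot take it out of an up-set. A short
upward move also hardly changes the uniform distribution, while it
spreads the observation over very many points. This gives the following
bound, which needs no assumption on $p$.

\begin{prop}\label{prop:shadow}
  Let $n$ be large, let $0<\delta\le1$, and suppose that
  $\ell=\floor{\delta\sqrt n/3}\ge1$. There is a test with
  \[
    O\bigl(2^{n/2}\,n^{-\ell/4}/\delta^2\bigr)
  \]
  samples which accepts $u$ with probability at least $2/3$, and rejects
  with probability at least $2/3$ every $p$ for which some up-set $U$
  has $|p(U)-u(U)|\ge\delta$.
\end{prop}
\begin{proof}
  We first give a test for the case $p(U)\ge u(U)+\delta$. Let $Q'$ be a
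  disjoint copy of $Q$, and let $\sZ=Q\cup Q'$. If $|x|\le2n/3$, let
  $P(x,\cdot)$ be the law of the point obtained by changing a uniformly
  random set of $\ell$ zeros of $x$ to ones. Otherwise, let $P(x,\cdot)$
  be uniform on $Q'$. Since $\ell\le\sqrt n/3$,
  \[
    N\ge\binom{\ceil{n/3}}\ell\ge\Big(\frac n{3\ell}\Big)^\ell\ge n^{\ell/2},
  \]
  so we may take $D=n^{\ell/2}$.

  As $U$ is an up-set, $pP(U\cup Q')\ge p(U)$. Let $B$ be a binomial
  $(n,1/2)$ random variable. By symmetry,
  $uP(z)\le\Pr\{B+\ell=|z|\}/\binom n{|z|}$ for $z\in Q$. By the
  unimodality of $B$, we have $\TV(B+1,B)=\max_j\Pr\{B=j\}\le1/\sqrt n$.
  Hence
  \[
    uP(U)-u(U)\le\TV(B+\ell,B)\le\ell/\sqrt n\le\delta/3.
  \]
  By Hoeffding's inequality,
  $uP(Q')\le e^{-n/18}\le1/\sqrt n\le\delta/3$. Thus
  $\|pP-uP\|_1\ge2\delta/3$. With $q=u$ and $\tau=1/(2N)$,
  \eqref{eq:cs} gives $\Delta(p)\ge2\delta^2/9$, and
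  Proposition~\ref{prop:collision} gives a test of the stated size.

  If $p(U)\le u(U)-\delta$, then the complement of $U$ has excess mass
  $\delta$, and it becomes an up-set when all bits are complemented. So
  we also run the same test on the complemented observations.
\end{proof}

\subsection{Truncation and a single step}

Let $p,q\in\sM_k$ satisfy $\TV(p,q)\ge\eps$, and put
\[
  h=p-q,\qquad t=\frac\eps{8\kappa N}.
\]
Suppose that $h=g+e$, where $\|g-gW\|_1\le\eps/2$. If
$\|e\|_1\le\eps/4$, then
\[
  \|hW\|_1\ge\|g\|_1-\eps/2-\|e\|_1\ge\|h\|_1-\eps/2-2\|e\|_1\ge\eps.
\]
By \eqref{eq:cs}, this is detected by the test of
Proposition~\ref{prop:collision} with $P=W$, $D=n$, $\tau=1/N$, and
$\gamma=\eps^2/2$. We call it the \emph{one-step test}. It uses
$O(\sqrt{N/n}/\eps^2)$ samples. Since $\kappa\ge1/\sqrt n$, this is
within the budget of both proofs below, and it remains to detect the case
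$\|e\|_1>\eps/4$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unif}]
  Let $j=\floor{\eps/(24\kappa)}$. Suppose first that $j\ge1$, so that
  $\kappa=k/\sqrt n$. By Lemma~\ref{lem:upset}, we may apply
  Proposition~\ref{prop:shadow} with $\delta=\eps/k$. Here
  $\ell=\floor{\eps/(3\kappa)}\ge8j$ and
  $\delta^{-2}=n\kappa^2/\eps^2\le n\kappa/\eps^2$. The sample size is
  thus $O(\kappa2^{n/2}\eps^{-2}n^{1-2j})$, and $1-2j\le-j$.

  Suppose next that $j=0$. Take $q=u$, and let $g$ be $h$ clipped to
  $[-t,t]$. By Lemma~\ref{lem:smooth},
  $\|g-gW\|_1\le4\kappa Nt=\eps/2$. Wherever $e\ne0$, we have $|h|\ge t$
  and $|h|\ge|e|$. So if $\|e\|_1>\eps/4$, then with $P$ the identity
  matrix and $\tau=1/N$,
  \[
    \Delta(p)=\frac N2\sum_xh(x)^2\ge\frac{Nt\|e\|_1}2
    \ge\frac{\eps^2}{64\kappa}.
  \]
  The last quantity is at most one, since $\eps<24\kappa$.
  Proposition~\ref{prop:collision} detects this case with
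  $O(\kappa\sqrt N/\eps^2)$ samples, and we run the one-step test
  alongside it.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:id}]
  With $P$ the identity matrix, $\tau=1/N$, and $\gamma=\eps^2$,
  Proposition~\ref{prop:collision} and \eqref{eq:cs} give the usual
  bound $O(\sqrt N/\eps^2)$.

  For the other bound, let $g=\min\{p,t\}-\min\{q,t\}$. Two applications
  of Lemma~\ref{lem:smooth} give $\|g-gW\|_1\le\eps/2$. The remainder
  $e=(p-t)_+-(q-t)_+$ satisfies $|e|\le|h|$, and it vanishes outside
  $S=\{x\colon\max\{p(x),q(x)\}>t\}$, which has at most $2/t$ points. If
  $\|e\|_1>\eps/4$, then \eqref{eq:cs}, with $P$ the identity matrix and
  $\tau=t$, gives $\Delta(p)\ge\eps^2/48$. This is detected with
  \[
    O\bigl(\eps^{-2}t^{-1/2}\bigr)=O\bigl(\eps^{-2}\sqrt{\kappa N/\eps}\bigr)
  \]
  samples, and we again run the one-step test alongside.
\end{proof}

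\section{Estimation}

We now prove the upper bound of Theorem~\ref{thm:est} with an explicit
estimate. Fix a height $\tau>0$. For a distribution $f$ on $Q$, define
\[
  \Phi(f)=(f-\tau)_++\min\{f,\tau\}W=fW+(f-\tau)_+(I-W).
\]
The mass above height $\tau$ stays in place, and the mass below it is
shared among the neighbors, so $\Phi(f)$ is again a distribution. Our
estimate is $\hat p=\Phi(p_m)$, where $p_m$ is the empirical distribution
of the $m$ samples. We compare it to the idealized estimate
$p^*=\Phi(p)$, which knows $p$ and resolves it fully only where its mass
is large. An idealized estimate balancing local variation against
sampling noise was used by Devroye and Reddad~\cite{dr} for monotone
densities on a line.

\begin{prop}\label{prop:est}
  If $p\in\sM_k$ and $m\tau\ge1$, then
  \[
    \E\|\hat p-p\|_1\le2\kappa N\tau+\sqrt{\frac N{nm}}+\sqrt{\frac8{m\tau}}.
  \]
\end{prop}
\begin{proof}
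  Lemma~\ref{lem:smooth}, applied to $\min\{p,\tau\}$, shows that
  $\|p^*-p\|_1\le2\kappa N\tau$. Moreover,
  \[
    \|\hat p-p^*\|_1\le\|(p_m-p)W\|_1+2\|(p_m-\tau)_+-(p-\tau)_+\|_1.
  \]
  The entries of $W$ are at most $1/n$, so $p_mW(z)$ has variance at
  most $pW(z)/(nm)$. By the Cauchy--Schwarz inequality, the first norm
  has expectation at most $\sqrt{N/(nm)}$.

  For the second norm, a point with $p(x)>\tau/2$ contributes in
  expectation at most $\sqrt{p(x)/m}\le p(x)\sqrt{2/(m\tau)}$. If
  $p(x)\le\tau/2$, the inequality $(y-\tau/2)_+\le y^2/(2\tau)$ shows
  that $x$ contributes at most
  \[
    \E\{(p_m(x)-p(x)-\tau/2)_+\}\le\frac{p(x)}{2m\tau}
    \le p(x)\sqrt{\frac2{m\tau}}.
  \]
  Summing over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:est}]
  The risk is at most one, and the empirical distribution has risk at
  most $\sqrt{N/m}$. So assume that $\rho=(\kappa N/m)^{1/3}\le1$, and
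  take $\tau=\rho/(\kappa N)$. Then $m\tau=\rho^{-2}\ge1$ and
  $N/(nm)\le\rho^3\le\rho^2$. Proposition~\ref{prop:est} gives
  $\E\{\TV(\hat p,p)\}\le3\rho$.
\end{proof}

\begin{rem}
  The estimate $\hat p$ has at most $(n+1)m$ atoms, and each observation
  affects only itself and its $n$ neighbors. So $\hat p$ can be computed
  in time $m$ times a polynomial in $n$.
\end{rem}

\section{Discussion}

Theorems~\ref{thm:id} and~\ref{thm:est} are sharp up to constant
factors, and so is Theorem~\ref{thm:unif} when $\eps<\kappa/C$. For
larger $\eps$, Theorem~\ref{thm:unif} gives the order of the exponent in
the saving $n^{\Theta(\eps\sqrt n/k)}$, but not its leading constant.
Lemma~\ref{lem:upset} examines one up-set at a time, and we expect that a
sharp constant requires treating them jointly.

Theorem~\ref{thm:cond} gives a superpolynomial bound for all
$k=o(\sqrt{n/\log n})$. We do not know whether $n/k^2$ is the right order
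of the exponent when $k$ grows. Its proof uses no product distributions,
which, as noted in~\cite{lnqr}, underlie the earlier lower bounds for
unrestricted subcube queries on the cube. Our hard instances are not
unate in general, so the proof does not address the subcube query
complexity of unateness testing.

It would also be interesting to find the rate of two-sample testing in
$\sM_k$, and to extend the results to the grids $\{1,\dots,L\}^n$, which
interpolate between the cube and the line.

\appendix
\section{Lower bounds}

We call the $\floor{\sqrt n}$ consecutive layers starting at
$\ceil{n/2}$ the \emph{central layers}. A \emph{band} is a union of
consecutive layers. The following is the second moment method of
Ingster, in the form used by Paninski~\cite{paninski}.

\begin{lem}\label{lem:ingster}
  Let $q\in\sM_k$. Let $p$ be a random element of $\sM_k$ which is
  supported within the support of $q$ and always has $\TV(p,q)\ge\eps$,
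  and let $p'$ be an independent copy of $p$. If
  \[
    \E\Big\{\Big(\sum_{x\colon q(x)>0}\frac{p(x)p'(x)}{q(x)}\Big)^m\Big\}\le\frac54,
  \]
  then there is no $\eps$-test of $q$ with $m$ samples.
\end{lem}
\begin{proof}
  The expectation equals $1+\chi^2(\E p^{\otimes m},q^{\otimes m})$. So
  these two laws are at total variation distance at most $1/4$, whereas
  a test would force distance at least $1/3$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:unif}}\label{app:unif}

Write $\lambda=\eps/\kappa$ and $c_1=c_0/24$.

\paragraph{The case $\lambda\le c_1$.}
We perturb $u$ on a few layers, whose position is chosen independently in
each of many mutually incomparable regions. Regions of this kind are
familiar from lower bounds for testing monotone
functions~\cite{bb,cwx}.

Choose $M=2^w$ with $\sqrt n\le M<2\sqrt n$, and divide the first $Mw$
coordinates into $M$ blocks of size $w$. Let $R_i$ be the set of points
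for which block $i$, and no other block, consists of ones only. A chain
meets at most one of the sets $R_i$. We have
$u(R_i)=M^{-1}(1-1/M)^{M-1}\ge1/(eM)$. By Hoeffding's inequality, the
number of ones in the first $Mw$ coordinates is within $\sqrt n$ of
$Mw/2$, except with probability $2e^{-2n/(Mw)}=o(1/M)$. Applying
\eqref{eq:layers} to the remaining $n-Mw\ge n/2$ coordinates, we see that
$R_i$ has at least $c_0N/(3M\sqrt n)$ points in each central layer.

Let $s=\min\{k-1,\floor{\sqrt n}\}$ and $J=\floor{\sqrt n/s}$. Then
\[
  \kappa\sqrt n/2\le s\le\kappa\sqrt n,\qquad 1/(2\kappa)\le J\le M.
\]
Choose $J$ disjoint bands of $s$ central layers each. In the intersection
of each $R_i$ with each band, fix $V=\floor{c_0\kappa N/(12M)}$ disjoint
pairs of points. For large $n$, we have $MV\ge c_1\kappa N$, so
\[
  a=\frac{\eps N}{MV}\le1.
\]
For each $i$, select one of the $J$ bands uniformly and independently. On
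each of the $V$ pairs in $R_i$ and the selected band, let $p$ take the
values $(1+a)/N$ and $(1-a)/N$, in an independent random order.
Elsewhere, let $p=1/N$. Then $\TV(p,u)=aMV/N=\eps$. Along a maximal
chain, $p$ differs from $1/N$ only within $s$ consecutive positions, so
it has at most $s+1\le k$ runs.

For two independent copies, $N\sum_xp(x)p'(x)$ equals $1$ plus $2a^2/N$
times a sum of independent random signs, with $V$ signs for each $i$ at
which the selected bands agree. Using $1+y\le e^y$ and
$\cosh y\le e^{y^2/2}$, we find that the expectation in
Lemma~\ref{lem:ingster} is at most
\[
  \Big(1-\frac1J+\frac{\cosh(2ma^2/N)^V}J\Big)^M
  \le\exp\Big(\frac MJ(e^y-1)\Big),\qquad y=\frac{2Vm^2a^4}{N^2}.
\]
If $y\le J/(10M)$, this is at most $e^{1/5}<5/4$. Therefore,
\[
  \sU(n,k,\eps)^2\ge\frac{JN^2}{20MVa^4}=\frac{J(MV)^3}{20N^2\eps^4}
  \ge\frac{c_1^3}{40}\,\frac{\kappa^2N}{\eps^4},
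\]
which proves the bound in this case.

\paragraph{The case $\lambda>c_1$.}
Take $\eps_0<c_1$, so that $\kappa<1$ and
$k=\eps\sqrt n/\lambda<\eps\sqrt n/c_1$. Put
\[
  r=\floor{k/2}\ge k/3,\qquad\ell=\ceil{6\lambda/c_0},\qquad L=n^\ell.
\]
For small $\eps_0$, we have $r(\ell+1)\le3\eps\sqrt n/c_0+k\le\sqrt n$.
So we can choose $r$ bands of $\ell$ central layers each, with
consecutive bands separated by one unused layer. Let $G$ be their union.
By \eqref{eq:layers},
\[
  u(G)\ge r\ell c_0/\sqrt n\ge2\eps.
\]

Call two distinct points \emph{adjacent} if they are comparable and lie
in the same one of these bands. A point together with its neighbors makes
up at most $L$ points. We now use a hard-core thinning in the manner of
Mat\'ern~\cite{matern}. Mark each point of $G$ independently with
probability $1/(4L)$. A \emph{spike} is a marked point with no marked
neighbor. A \emph{hole} is a point of $G$ which is neither a spike nor
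adjacent to one. For $x\in G$, the union bound gives
\[
  \Pr\{x\text{ is a spike}\}\ge\frac3{16L},\qquad
  \Pr\{x\text{ is a hole}\}\ge\frac34.
\]
Define a random function on $Q$ by
\[
  F(x)=\begin{cases}
    1+\Pr\{x\text{ is a hole}\}/\Pr\{x\text{ is a spike}\}
      &\text{if $x$ is a spike},\\
    0&\text{if $x$ is a hole},\\
    1&\text{otherwise}.
  \end{cases}
\]
Then $0\le F\le7L$, and $\E F(x)=1$ for every $x$.

We check that $F$ has at most $k$ runs along every maximal chain.
Consider the part of the chain inside one band. If it contains a spike,
then all of its other points are adjacent to that spike, and have $F=1$.
If it contains no spike, then its holes are consecutive. Indeed, if
$x<y<z$ and $y$ is adjacent to a spike, then that spike is comparable
with $x$ or with $z$, so these cannot both be holes. In both cases, $F$
leaves the value $1$ and returns to it in at most two runs. Since $F=1$
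outside the bands, there are at most $2r\le k$ runs in total.

The value $F(x)$ depends only on the marks within graph distance two of
$x$. Call two points \emph{close} if their graph distance is at most
four, including when they are equal. At most $L^4$ points are close to
any given point, and the values of $F$ at points no two of which are
close are mutually independent. Let $Z=N^{-1}\sum_xF(x)$, and let $H$ be
the number of holes. Then
\[
  \E Z=1,\qquad\Var Z\le\frac{7L^5}N,\qquad
  \E H\ge\frac{3|G|}4,\qquad\Var H\le|G|L^4.
\]
Suppose that $1\le m\le\sqrt N/(1000L^{5/2})$. Since $L\le n^{\sqrt n}$
and $|G|\ge c_0N/\sqrt n$, Chebyshev's inequality shows that, for large
$n$, the event
\[
  \mathcal E=\{|Z-1|\le1/(10m),\ H\ge|G|/2\}
\]
has probability at least $0.99$. On $\mathcal E$, the distribution
$p=F/(NZ)$ belongs to $\sM_k$, and $\TV(p,u)\ge H/N\ge\eps$.

Let $\nu$ be the law of $m$ samples from $p$, where $F$ is drawn
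conditionally on $\mathcal E$. On $\mathcal E$, we have $Z^{-m}\le10/9$.
So if no two of $x_1,\dots,x_m$ are close, then
\[
  \nu(x_1,\dots,x_m)
  \le\frac{10/9}{0.99}\,N^{-m}\,\E\Big\{\prod_iF(x_i)\Big\}
  \le1.13\,N^{-m}.
\]
Also $p\le8L/N$ on $\mathcal E$, so the $\nu$-probability that some two
samples are close is at most $4m^2L^5/N\le0.01$. A rule which rejects $u$
with probability at most $1/3$ thus rejects under $\nu$ with probability
at most $1.13/3+0.01<2/3$. We conclude that
\[
  \sU(n,k,\eps)\ge2^{n/2}\,n^{-5\ell/2}/1000.
\]
Finally, $\kappa/\eps^2=1/(\kappa\lambda^2)\le\sqrt n/c_1^2$. If
$C\ge18/c_0+3/c_1$, then $\floor{C\lambda}\ge3\ell\ge(5\ell+1)/2$. The
stated bound follows once also $C\ge1000/c_1^2$.\qed

\subsection{Proof of the lower bounds in Theorems~\ref{thm:id} and~\ref{thm:est}}\label{app:saw}

Let $0<a\le1/2$, and put
\[
  r=\min\{\floor{k/2},\floor{\sqrt n}\},\qquad
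  \ell=\min\{\floor{1/a},\floor{\sqrt n/r}\}.
\]
Then $r\ge\kappa\sqrt n/3$ and
$(\sqrt n/6)\min\{1,\kappa/a\}\le r\ell\le\sqrt n$. Take $r$ consecutive
bands of $\ell$ central layers each. Let $q(x)$ be proportional to
$e^{3ai}$ on the $i$-th layer of each band, for $0\le i<\ell$, and let
$q=0$ outside the bands. If $V$ is the size of the support of $q$, then
\[
  V\ge\frac{c_0}6N\min\{1,\kappa/a\},\qquad\max_xq(x)\le\frac{e^3}V.
\]

Pair off the points within each of these layers, leaving out at most one
point per layer. Let $q_v$ be the common value of $q$ on the pair $v$, so
that $\sum_vq_v\ge1/4$. For a vector of signs $\sigma$, let $p_\sigma$
take the values $q_v(1+a\sigma_v)$ and $q_v(1-a\sigma_v)$ on the pair
$v$, and agree with $q$ elsewhere. Since $e^{3a}(1-a)\ge1+a$, both $q$
and $p_\sigma$ increase along every chain within a band. Allowing one run
for each band and one for the step which leaves it, we see that they have
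at most $2r\le k$ runs. Moreover, $\TV(p_\sigma,q)\ge a/4$.

For Theorem~\ref{thm:id}, take $a=4\eps$, and let $\sigma$ be uniformly
random. The expectation in Lemma~\ref{lem:ingster} is
\[
  \E\Big\{\Big(1+2a^2\sum_vq_v\sigma_v\sigma'_v\Big)^m\Big\}
  \le\exp\Big(2m^2a^4\sum_vq_v^2\Big)
  \le\exp\Big(\frac{2e^3m^2a^4}V\Big).
\]
This is at most $5/4$ if $m\le\sqrt V/(20a^2)$, which gives the required
bound.

For Theorem~\ref{thm:est}, we use Assouad's argument~\cite{assouad}. For
a small universal $c_2\le1/2$, take
\[
  a=c_2\min\{1,(\kappa N/m)^{1/3},(N/m)^{1/2}\}.
\]
Then $ma^2\le c_2^2N\min\{1,\kappa/a\}\le6c_2^2V/c_0$. If $\sigma$ and
$\sigma'$ differ only at $v$, then the Kullback--Leibler divergence
between $p_\sigma$ and $p_{\sigma'}$ is at most their
$\chi^2$-divergence, which is at most $16a^2q_v\le16e^3a^2/V$. For small
$c_2$, Pinsker's inequality gives
$\TV(p_\sigma^{\otimes m},p_{\sigma'}^{\otimes m})\le1/2$. On the pair
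$v$, these two distributions are at $L_1$-distance $4aq_v$. So for
uniformly random $\sigma$, any estimate has expected $L_1$-error at least
$aq_v$ on that pair. Summing over $v$ gives $\sR_m(\sM_k)\ge a/8$.\qed

\subsection{Proof of Theorem~\ref{thm:cond}}

We may assume that the stated bound is at least one. Suppose, for a
contradiction, that there is an algorithm with $m$ queries, where
$1\le m\le n^{-3}2^{n/(2000k^2)}$. Put
\[
  g=\Big\lfloor\frac n{1000k^2}\Big\rfloor,\qquad d=\floor{n/10},\qquad
  T=2^d,\qquad K=\frac N{kT},\qquad\mu=(n+1)e^{g/250}.
\]
Our assumption implies that
\begin{equation}\label{eq:params}
  k^2\le n,\qquad2\le g\le n/4000,\qquad kg\le n/2000,\qquad
  m^2\le2^{g+1}/n^6.
\end{equation}
A \emph{cell} is a subcube of dimension $d$. The \emph{spike layers} are
the layers $j_i=\ceil{n/2}+(i-1)g$, for $1\le i\le k$. If
$|j-n/2|\le kg$, as is the case for each $j_i$ and $j_i+1$, the entropy
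bound for binomial coefficients gives
\begin{equation}\label{eq:size}
  \binom nj\ge\frac{N}{n+1}\,e^{-4k^2g^2/n}\ge\frac N\mu.
\end{equation}
Let $\omega(x)=K/\binom n{|x|}$ on the spike layers and $\omega(x)=0$
elsewhere, and let $\omega(S)=\sum_{x\in S}\omega(x)$. By
\eqref{eq:size}, $\omega(x)\le\mu/T$, so $\omega(S)\le\mu$ for every cell
$S$. Comparable points of the spike layers differ in at most $n/2000$
coordinates, and a Hamming ball of this radius has at most $2^{n/100}$
points. So for $x$ in a spike layer, the points comparable with $x$,
including $x$, have total weight at most
\[
  \zeta=2\mu\,2^{-9n/100}.
\]

\paragraph{Two random distributions.}
For a subset $Y$ of the spike layers, let
\[
  p_Y=\frac{1+T\one_Y}{N+T|Y|}.
\]
Under $\Pr_1$, let $Y$ be an antichain, drawn with probability
proportional to $\prod_{y\in Y}\omega(y)$. A chain contains at most one
point of $Y$, so $p_Y\in\sM_2$.

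A \emph{strand} is a chain $x_1<z_1<\dots<x_k<z_k$ with $|x_i|=j_i$ and
$|z_i|=j_i+1$. The points $x_i$ are its \emph{spikes}. Under $\Pr_0$,
draw a Poisson$(K)$ number of independent uniform strands, and let $Y$ be
the set of all their spikes. The expected number of strands with a spike
at $x$ is $\omega(x)$.

We claim that, with $\Pr_0$-probability $1-o(1)$, the distribution $p_Y$
is at distance at least $1/48$ from $\sM_k$. By \eqref{eq:size}, the
expected number of strands which meet another strand is at most
$2k\cdot K^2\mu/N=2K\mu/T=o(K)$. So, with probability $1-o(1)$, there are
at most $2K$ strands, of which at least $K/2$ are pairwise disjoint. Then
$Z=N+T|Y|\le3N$. Let $q\in\sM_k$, and let $f$ be $Zq$ clipped to
$[1,1+T]$, so that $|Zp_Y-f|\le Z|p_Y-q|$ pointwise. Along a strand,
$Zp_Y$ alternates between $1+T$ and $1$, and has variation $(2k-1)T$,
whereas $f$ has variation at most $kT$. The sum of $|Zp_Y-f|$ over a
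strand is therefore at least $(k-1)T/2\ge kT/4$. Summing over disjoint
strands gives $Z\|p_Y-q\|_1\ge KkT/8=N/8$, which proves the claim.

Let $B=\ceil{6\mu}$, and call $Y$ \emph{sparse} if $|Y\cap S|\le kB$ for
every cell $S$. Under $\Pr_1$, deleting a set $A$ maps the antichains
containing $A$ injectively to antichains, so
$\Pr_1\{A\subseteq Y\}\le\prod_{y\in A}\omega(y)$. Thus
\[
  \Pr_1\{|Y\cap S|\ge B\}\le\mu^B/B!\le2^{-6n}.
\]
Under $\Pr_0$, the number of strands with a spike in $S$ is Poisson with
mean at most $\mu$, and obeys the same tail bound. There are at most
$3^n$ cells, so $Y$ is sparse with probability $1-o(1)$ under both laws.

\paragraph{From queries to probes.}
A \emph{probe} of a cell $S$ reveals $Y\cap S$. A subcube query of
dimension at most $d$ can be simulated with one probe. For a larger
subcube, partition it into cells, probe a uniformly chosen cell $S$, and
keep it with probability
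\[
  \min\Big\{1,\frac{1+|Y\cap S|}{1+kB}\Big\}.
\]
Repeat until a cell is kept, and return a sample from $p_Y$ conditioned
on that cell. Since $p_Y(S)$ is proportional to $1+|Y\cap S|$, this
simulation is exact when $Y$ is sparse, and it then uses at most $2kB$
probes in expectation.

Simulate the algorithm in this way, and reject if more than $t=40mkB$
probes are needed. By Markov's inequality, the simulation accepts with
probability at least $2/3-1/20-o(1)$ under $\Pr_1$, and at most
$1/3+o(1)$ under $\Pr_0$. Fixing its randomness, we obtain a
deterministic procedure with at most $t$ probes for which
\begin{equation}\label{eq:gap}
  \Pr_1\{\text{accept}\}-\Pr_0\{\text{accept}\}\ge1/4.
\end{equation}
Each possible transcript of this procedure is an event $\{Y\cap R=A\}$,
where $R$ is a union of at most $t$ cells. With $\Pr_1$-probability
$1-o(1)$, the transcript has $|A|\le tkB$. We compare the two
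probabilities of each such transcript, as in Patarin's coefficients-$H$
technique~\cite{patarin}.

\paragraph{Comparing transcripts.}
Under $\Pr_1$, deleting $A$ as above shows that
\[
  \Pr_1\{Y\cap R=A\}\le\Pr_1\{Y\cap R=\emptyset\}\prod_{y\in A}\omega(y).
\]
Condition on $Y$ avoiding some set which does not contain $x$. The
conditional law is of the same form on the remaining points, so each
point $y$ is in $Y$ with probability at most $\omega(y)$. The conditional
probability that $x\in Y$ equals $\omega(x)$ times the conditional
probability that no point comparable with $x$ is in $Y$. It is thus at
least $(1-\zeta)\omega(x)$. Exposing the points of $R$ one at a time, we
obtain
\begin{equation}\label{eq:yes}
  \Pr_1\{Y\cap R=A\}\le e^{-(1-\zeta)\omega(R)}\prod_{y\in A}\omega(y).
\end{equation}

Next, condition a uniform strand on having a spike at $y$. Any other
given spike of the strand is obtained from $y$ by flipping a uniformly
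random set of $h$ of its zeros, or of $h$ of its ones, where
$g\le h\le d/2$. There are at least $4d$ coordinates to choose from. For
the result to lie in a given cell, the flips outside the $d$ free
coordinates of that cell are forced. This leaves at most
$\max_{i\le h}\binom di=\binom dh$ choices, so it happens with
probability at most
\[
  \binom dh\Big/\binom{4d}h\le4^{-g}.
\]
For $y\in A$, the number of strands whose spikes meet $R$ exactly in $y$
is therefore Poisson with mean at least $\omega(y)(1-kt4^{-g})$. The
number of all strands with a spike in $R$ is Poisson with mean at most
$\omega(R)$. The event $\{Y\cap R=A\}$ occurs if there is exactly one
strand of the first kind for each $y\in A$, and no other strand has a
spike in $R$. By the independence of Poisson counts,
\begin{equation}\label{eq:no}
  \Pr_0\{Y\cap R=A\}\ge e^{-\omega(R)}\prod_{y\in A}\omega(y)(1-kt4^{-g}).
\end{equation}

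By \eqref{eq:params}, and since $B=O(ne^{g/250})$,
\[
  k^2t^2B\,4^{-g}=O(m^2k^4B^34^{-g})=O(1/n),\qquad
  \zeta t\mu=O(mk\mu^32^{-9n/100})=o(1).
\]
In particular, $kt4^{-g}<1$, as was implicit in \eqref{eq:no}. Since
$\omega(R)\le t\mu$, the bounds \eqref{eq:yes} and \eqref{eq:no} show
that every transcript with $|A|\le tkB$ satisfies
\[
  \Pr_0\{Y\cap R=A\}
  \ge\bigl(1-\zeta t\mu-k^2t^2B4^{-g}\bigr)\Pr_1\{Y\cap R=A\}.
\]
Summing over the accepting transcripts of this kind gives
$\Pr_0\{\text{accept}\}\ge\Pr_1\{\text{accept}\}-o(1)$, which contradicts
\eqref{eq:gap} for large $n$.\qed

\end{document}
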